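\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\example}[2]{\begin{center}\parbox{0.9\columnwidth}{\rule{0.9\columnwidth}{0.4mm}\\
{\bf Example~#1:} #2\\ \rule{0.9\columnwidth}{0.4mm}}\end{center}}

\title{Frame Bounds of Gabor Systems with a Random Window and an Arbitrary Set of Time-Frequency Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a signal of length $M$ observed through its inner products with $N$ time-frequency shifts of one random window, and ask how large $N$ must be for stable reconstruction when the set of shifts is arbitrary. The existing estimates for general sets give frame bounds of the optimal order only when $N$ is proportional to $M^2$. We prove that $N\ge CM\log M$ suffices: for every such set, the Gabor system is a nearly tight frame with high probability. We also show that the order $M\log M$ cannot be lowered. Both results hold for Steinhaus, spherical, Gaussian and Rademacher windows. The proof bounds the moments of the frame operator by comparing its action on holomorphic and antiholomorphic polynomials of a Gaussian vector. This saves a logarithmic factor in $N$ over the iterated noncommutative Khintchine inequality. Finally, we apply the frame bounds to least squares reconstruction from noisy coefficients.
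\end{abstract}

\section{Introduction}

We study the reconstruction of a discrete signal from an irregular set of samples of its short-time Fourier transform. A signal of length $M$ has $M^2$ such coefficients, one for each time shift and frequency shift of the analysis window. Often only a subset $\Lambda$, of size $N$, is available. For instance, a receiver may have to discard the time-frequency cells that are occupied by other users. The shape of $\Lambda$ is then imposed by the environment, and there is no reason for it to be either regular or random. The designer can, however, choose the window, and may draw it at random.

The stability of the reconstruction is governed by the frame bounds, i.e., by the extreme eigenvalues of the frame operator $S$. For a window of unit norm, the eigenvalues of $S$ have mean $K=N/M$, and one would like all of them to be close to $K$. Two features make this hard to establish:
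\begin{itemize}
\item[(i)] the $N$ frame vectors are generated by only $M$ random variables, and each vector determines all the others;
\item[(ii)] the distribution of the eigenvalues depends on the arithmetic structure of $\Lambda$ as well as on its size.
\end{itemize}
The problem was taken up by Salanevich \cite{Sal} and by Salanevich and Strachan \cite{SS}. They obtained good frame bounds for product sets, for most sets of size $M^{1+\eta}$, and for sets of size proportional to $M^2$. Their work leaves open whether there are unfavorable sets in the wide range between $M\log M$ and $M^2$.

In this paper we show that there are none. We first set up the model, for signals in any number of variables (Section~\ref{sec:prel}), and outline the method (Section~\ref{sec:method}). We then bound the moments of $S-KI$ (Section~\ref{sec:moments}). From the moments we obtain nearly equal frame bounds for every set with $N\ge CM\log M$, and we prove that this order is optimal (Section~\ref{sec:bounds}). Lastly, we evaluate the resulting reconstruction error (Section~\ref{sec:mse}). We begin with the earlier literature and a summary of what is new.

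\section{Related work and main contributions}

An introduction to finite Gabor systems is given in \cite{Pf}. For almost every window on $\ZZ_M$, any $M$ time-frequency shifts are linearly independent. This was proved in \cite{LPW} for prime $M$ and in \cite{Mal} for all $M$, but it gives no control of the condition number. For underdetermined systems, Pfander and Rauhut \cite{PR} showed by a trace moment computation that the shifts of a Steinhaus window along any fixed set of at most $cM/\log M$ points are nearly orthonormal. Estimates that are uniform over small sets are obtained in \cite{KMR}.

The closest works are \cite{Sal,SS}, which deal with $N>M$. For an arbitrary set and a Steinhaus window, Theorem~2.2 of \cite{Sal} gives
\[
\|S\|\le K+\sqrt{(N/\delta)(1-N/M^2)}
\]
with probability at least $1-\delta$, and \cite{SS} contains estimates of the same kind for Gaussian windows. These are of order $K$ only if $N$ is of order $M^2$. Both papers obtain nearly equal frame bounds when $\Lambda$ is itself random and has about $M^{1+\eta}\log M$ elements, for fixed $\eta>0$. They also compute the frame bounds of the sets $T\times\ZZ_M$, for which $S$ is diagonal. Frame bounds of Gabor subframes also arise in phase retrieval \cite{PS}.

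Among the general tools of random matrix theory, inequalities for independent sums \cite{Tropp} apply when $\Lambda$ is random, but not when it is fixed. The intrinsic freeness bounds of \cite{BBvH} give no gain here, since their parameters $v$ and $\sigma$ are both of order $\sqrt K$. The iterated noncommutative Khintchine inequality \cite{HP,BLNvH}, combined with Lemma~\ref{lem:R} below, bounds $\|S-KI\|$ by a multiple of $\sqrt K\log M$. It therefore requires $N$ of order $M\log^2M$.

We use the classical description of Gaussian variables by creation and annihilation operators \cite{Janson}. Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{Fock} have recently derived matrix concentration inequalities from operators on Fock spaces, with a parameter defined by a partial transposition. The reduction in Section~\ref{sec:reduction} is in the same spirit, and our matrix $R$ is a partial transpose as well. The new step is Lemma~\ref{lem:H}.

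\subsection{Main results}

Our contributions are the following.
\begin{itemize}
\item[1.] For every $\Lambda\subset\ZZ_M\times\ZZ_M$, we prove that with high probability
\[
\|S-KI\|\le C\big(\sqrt{K\log M}+\log M\big).
\]
Thus the frame bounds lie between $(1-\varepsilon)K$ and $(1+\varepsilon)K$ as soon as $N\ge C'\varepsilon^{-2}M\log M$ (Theorem~\ref{th:main}).
\item[2.] We prove that the order $M\log M$ is necessary, for each of the window distributions considered (Theorem~\ref{th:lower}).
\item[3.] For signals on a finite abelian group, the same sufficient condition holds with an extra factor equal to the number of solutions of $2a=0$ in the group. This factor cannot be dropped (Example~2).
\end{itemize}

\section{Preliminaries}\label{sec:prel}

We define the Gabor systems under study and record the properties of their coefficient matrices. We then recall some facts on polynomials of a Gaussian vector.

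{\em Notation:} The imaginary unit is $\iota$, and logarithms are natural. The conjugate transpose of a matrix $A$ is $A^\dagger$, its spectral norm is $\|A\|$, and its Frobenius norm is $\|A\|_F$. The Euclidean norm of a vector $v$ is $|v|$, and $e_j$ denotes a coordinate vector. The symbol $*$ is reserved for adjoints of operators acting on functions.

\subsection{Gabor systems with a random window}

Let $G=\ZZ_{M_1}\times\cdots\times\ZZ_{M_d}$ have $M\ge2$ elements, and index the coordinates of $\CC^M$ by $G$. Put
\[
t=\#\{a\in G: 2a=0\}.
\]
In the basic case $G=\ZZ_M$ we have $t\le2$. Let $\chi(\ell,a)=\exp(2\pi\iota\sum_s\ell_sa_s/M_s)$. The time-frequency shift by $\lambda=(k,\ell)\in G\times G$ is the unitary matrix defined by
\[
(\Pi_\lambda v)_a=\chi(\ell,a)\,v_{a-k}.
\]
By the orthogonality of characters, $\Tr(\Pi_\lambda^\dagger\Pi_\mu)=M\delta_{\lambda\mu}$.

The window is $g=h/\sqrt M$, where $h$ follows one of five models:
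\begin{itemize}
\item {\em complex Gaussian:} independent circular Gaussian entries with $\EE|h_j|^2=1$;
\item {\em spherical:} uniform on the sphere of radius $\sqrt M$ in $\CC^M$;
\item {\em Steinhaus:} independent entries, uniform on the unit circle;
\item {\em real Gaussian:} independent standard normal entries;
\item {\em Rademacher:} independent uniform signs.
\end{itemize}

Fix a nonempty set $\Lambda\subset G\times G$ with $N$ elements, and let $K=N/M$. Let $X$ be the $M\times N$ matrix with columns $\Pi_\lambda g$, $\lambda\in\Lambda$. The frame operator and its centered version are
\[
S=XX^\dagger,\qquad Y=S-KI .
\]
The optimal frame bounds are the smallest and the largest eigenvalue of $S$.

\subsection{Coefficient matrices}

We have $X=\sum_{j\in G}h_jA_j$, where $A_j$ has columns $\Pi_\lambda e_j/\sqrt M$. Since the shifts are unitary and trace orthogonal,
\begin{equation}\label{eq:A}
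\sum_jA_jA_j^\dagger=KI,\qquad \sum_jA_j^\dagger A_j=I,\qquad
\Big\|\sum_jv_jA_j\Big\|_F^2=K|v|^2\quad(v\in\CC^M).
\end{equation}
With $B_{ij}=A_iA_j^\dagger$, it follows that
\begin{equation}\label{eq:Y}
Y=\sum_{i,j}(h_i\bar h_j-\delta_{ij})B_{ij}.
\end{equation}
Let $R$ be the Hermitian $M^2\times M^2$ matrix whose block in row $j$ and column $i$ is $B_{ij}$, and set
\[
\rho=\sqrt{tK}.
\]
\begin{lemma}\label{lem:R}
For every $\Lambda$, we have $\|R\|\le\rho$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:R}.
\end{IEEEproof}
The moment bounds below use nothing about Gabor systems beyond (\ref{eq:A}), Lemma~\ref{lem:R}, and the inequality $K\le\rho^2$.

\subsection{Polynomials of a Gaussian vector}\label{sec:poly}

Let $h$ be complex Gaussian. For vector valued functions of $h$, write
\[
\ip{\varphi}{\psi}=\EE[\varphi^\dagger\psi],\qquad \|\varphi\|_2^2=\EE|\varphi|^2 .
\]
Let $a_j=\partial/\partial h_j$ and $b_j=\partial/\partial\bar h_j$ be the Wirtinger derivatives. Integration by parts gives the adjoints
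\begin{equation}\label{eq:adj}
a_j^*=h_j-b_j,\qquad b_j^*=\bar h_j-a_j .
\end{equation}
These formulas are valid for $C^1$ functions that have polynomial growth together with their derivatives. We have $[a_i,a_j^*]=[b_i,b_j^*]=\delta_{ij}$, and all other pairs of these operators commute.

Let $\Pc_{m,n}$ be the space of polynomials of degree at most $m$ in $h$ and at most $n$ in $\bar h$. Their values lie in $\CC^M$, unless the context requires another dimension. The scalar polynomials $(a^*)^\alpha(b^*)^\beta1/\sqrt{\alpha!\beta!}$, for multi-indices $\alpha$ of degree at most $m$ and $\beta$ of degree at most $n$, form an orthonormal basis in each coordinate. In particular,
\begin{equation}\label{eq:number}
\sum_j\|a_j\varphi\|_2^2\le m\|\varphi\|_2^2,\qquad
\sum_j\|b_j\varphi\|_2^2\le n\|\varphi\|_2^2\qquad(\varphi\in\Pc_{m,n}).
\end{equation}
The elements of $\Pc_{m,0}$ are called holomorphic, and those of $\Pc_{0,n}$ antiholomorphic.

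\section{Frame bound calculation method}\label{sec:method}

The derivation proceeds in four steps.
\begin{itemize}
\item[(i)] For a complex Gaussian window, we reduce the moment $\EE\Tr Y^{2p}$ to the norm of one operator $H$ on antiholomorphic polynomials of degree at most $p$. A direct estimate of this norm is $\rho p$.
\item[(ii)] We observe that holomorphic polynomials of degree at most $p$ behave better. They put almost no weight on the eigenspaces of $Y$ whose eigenvalues are much larger in modulus than $\rho\sqrt p+p$.
\item[(iii)] From an eigenfunction of $H$, we construct holomorphic polynomials that put appreciable weight near the same eigenvalue. Together with (ii), this improves $\rho p$ to a multiple of $\rho\sqrt p+p$.
\item[(iv)] We pass to the other windows by convexity, and take $p$ of order $\log M$.
\end{itemize}

\section{Moments of the frame operator}\label{sec:moments}

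In the first two subsections the window is complex Gaussian. For an integer $p\ge1$ we write
\begin{equation}\label{eq:D}
D=\rho\sqrt p+p .
\end{equation}

\subsection{Reduction to antiholomorphic polynomials}\label{sec:reduction}

By (\ref{eq:adj}), multiplication by $X$ is the operator $X_++X_-$, where
\[
X_+=\sum_jA_ja_j^*,\qquad X_-=\sum_jA_jb_j .
\]
Multiplication by $X^\dagger$ is then $X_+^*+X_-^*$. The commutation relations and (\ref{eq:A}) give
\begin{equation}\label{eq:H}
X_-X_-^*=KI+H,\qquad H=\sum_{i,j}B_{ij}\,b_j^*b_i .
\end{equation}
The operator $H$ is self-adjoint and preserves every $\Pc_{m,n}$. Let $\gamma_n$ be its norm on $\Pc_{0,n}$. The space $\Pc_{m,n}$ is the orthogonal sum of the isometric copies $(a^*)^\alpha\Pc_{0,n}/\sqrt{\alpha!}$, and $H$ commutes with each $a_j^*$. Hence $\gamma_n$ is also the norm of $H$ on $\Pc_{m,n}$.

\example{1}{Let $\Lambda=T\times G$, so that $K=\#T$. Then $B_{ij}=0$ for $i\ne j$, and $B_{ii}$ is the projection onto the coordinates in $i+T$. As in \cite{Sal}, $S$ is diagonal, with entries $\sum_{k\in T}|h_{c-k}|^2$, $c\in G$. The monomial $\bar h^\beta e_c$ is an eigenfunction of $H$ with eigenvalue $\sum_{k\in T}\beta_{c-k}$. Therefore $\gamma_n=n$.}

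\begin{lemma}\label{lem:step}
If $m,n\ge1$ and $\varphi\in\Pc_{m-1,n-1}$, then
\[
\|Y\varphi\|_2\le2\big(\gamma_n+m+\sqrt{mK}\big)\|\varphi\|_2 .
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:step}.
\end{IEEEproof}
Multiplication by $Y$ raises each of the two degrees by at most one. Applying the lemma $p$ times to the constant functions $e_c$, we find
\begin{equation}\label{eq:trace}
\EE\Tr Y^{2p}=\sum_{c\in G}\|Y^pe_c\|_2^2\le M\Big[2\big(\gamma_p+p+\sqrt{pK}\big)\Big]^{2p}.
\end{equation}

Now, $\ip{\varphi}{H\varphi}=\sum_{i,j}\ip{b_j\varphi}{B_{ij}b_i\varphi}$ is the expected quadratic form of $R$ at the stacked vector $(b_i\varphi)_i$. Lemma~\ref{lem:R} and (\ref{eq:number}) thus yield
\begin{equation}\label{eq:crude}
\gamma_n\le\rho n .
\end{equation}
Inserted in (\ref{eq:trace}), this leads only to the condition $N\ge CtM\log^2M$.

\subsection{The norm of $H$}

Although (\ref{eq:crude}) is too weak at degree $p$, it has the desired size at degree
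\[
q=\lceil\sqrt p\,\rceil\le\min\{p,2\sqrt p\}.
\]
Let $\xi\in\Pc_{p,0}$ be holomorphic. For $0\le s<q$ we have $Y^s\xi\in\Pc_{2p-1,q-1}$. Moreover, $2(\rho q+2p+\sqrt{2pK})\le7D$. By Lemma~\ref{lem:step} and (\ref{eq:crude}),
\begin{equation}\label{eq:hol}
\|Y^q\xi\|_2\le(7D)^q\|\xi\|_2\qquad(\xi\in\Pc_{p,0}).
\end{equation}
The next lemma carries this estimate over to antiholomorphic polynomials. The transfer loses a factor that is polynomial in $p$, and the exponent $q$ is large enough to absorb it.

\begin{lemma}\label{lem:H}
For every integer $p\ge\log M$, we have $\gamma_p\le100D$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:H}.
\end{IEEEproof}

\subsection{Extension to the other windows}

\begin{lemma}\label{lem:mom}
For each of the five window models, every $\Lambda$, and every integer $p\ge\log M$,
\[
\EE\Tr Y^{2p}\le M(635D)^{2p}.
\]
\end{lemma}
\begin{IEEEproof}
Let $z$ be complex Gaussian, and let $Y(z)$ be the corresponding matrix. By (\ref{eq:trace}) and Lemma~\ref{lem:H}, $\EE\Tr Y(z)^{2p}\le M(202D)^{2p}$. The other four models are realized by
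\[
h=\sqrt M\,z/|z|,\qquad h_j=z_j/|z_j|,\qquad h_j=\sqrt2\,\mathrm{Re}\,z_j,\qquad h_j=\mathrm{sign}(\mathrm{Re}\,z_j).
\]
In each case
\[
\EE[zz^\dagger-I\mid h]=c\,(hh^\dagger-I),
\]
with $c=1$, $\pi/4$, $1/2$ and $1/\pi$, respectively. By (\ref{eq:Y}), $Y(h)=c^{-1}\EE[Y(z)\mid h]$. The function $\Tr Y^{2p}$ is convex on Hermitian matrices, so the claim follows from Jensen's inequality and $202\pi<635$.
\end{IEEEproof}

\section{Frame bounds for arbitrary sets of shifts}\label{sec:bounds}

We can now state the main result. No attempt has been made to optimize the constants.

\begin{theorem}\label{th:main}
Let $\Lambda\subset G\times G$ be any set with $N=KM\ge1$ elements, and let the window follow any of the five models. For every integer $p\ge\log M$,
\begin{equation}\label{eq:tail}
\PP\Big\{\|S-KI\|>1750\big(\sqrt{tKp}+p\big)\Big\}\le e^{-p}.
\end{equation}
Consequently, there is an absolute constant $C$ with the following property. If $\varepsilon,\delta\in(0,1)$ and
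\begin{equation}\label{eq:N}
N\ge C\,t\,\varepsilon^{-2}M\log(M/\delta),
\end{equation}
then, with probability at least $1-\delta$,
\begin{equation}\label{eq:frame}
(1-\varepsilon)\frac NM|v|^2\le\sum_{\lambda\in\Lambda}|(\Pi_\lambda g)^\dagger v|^2\le(1+\varepsilon)\frac NM|v|^2
\qquad\text{for all }v\in\CC^M .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Since $1750>635e$, Markov's inequality and Lemma~\ref{lem:mom} bound the probability in (\ref{eq:tail}) by $Me^{-2p}\le e^{-p}$. For the second statement, take $p=\lceil\log(M/\delta)\rceil\le2\log(M/\delta)$. Condition (\ref{eq:N}) gives $tp\le2\varepsilon^2K/C$. Hence $1750(\sqrt{tKp}+p)\le\varepsilon K$ if $C$ is large enough.
\end{IEEEproof}

For $G=\ZZ_M$, a set of order $M\log M$ is therefore always large enough. The logarithm is needed for every window model, including those with entries of constant modulus.

\begin{theorem}\label{th:lower}
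Let $G=\ZZ_M$ with $M\to\infty$, and let $N\ge M$ satisfy $N=o(M\log M)$. There are sets $\Lambda$ with $N$ elements such that, for each of the five window models, the ratio of the smallest to the largest eigenvalue of $S$ tends to zero in probability.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:lower}.
\end{IEEEproof}

The factor $t$ also reflects a real obstruction. The following example is the time-frequency form of the channel of Werner and Holevo \cite{WH}.

\example{2}{Let $G=\ZZ_2^d$, so that $t=M$, and let $\Lambda$ consist of the pairs $(k,\ell)$ with $\sum_sk_s\ell_s$ odd. Then $N=M(M-1)/2$. For $\lambda\in\Lambda$, the matrix $\Pi_\lambda$ is real orthogonal and $\Pi_\lambda^2=-I$, so it is antisymmetric. Hence $g^{\rm T}\Pi_\lambda g=0$, i.e., $\bar g$ is orthogonal to the whole system. Thus no window generates a frame, although $K=(t-1)/2$.}

\section{Reconstruction quality}\label{sec:mse}

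Suppose that we observe $y=X^\dagger v+\nu$, where $v\in\CC^M$ is the signal and $\nu$ is noise. The least squares estimate is
\[
\hat v=S^{-1}Xy=v+S^{-1}X\nu .
\]
On the event (\ref{eq:frame}), every noise vector satisfies
\[
|\hat v-v|^2\le\frac{|\nu|^2}{(1-\varepsilon)K}.
\]
If $\nu$ is centered, independent of the window, and has covariance $\sigma^2I$, then on the same event the mean square error per entry is
\begin{equation}\label{eq:mse}
\mathrm{MSE}=\frac{\sigma^2}{M}\Tr S^{-1}\le\frac{\sigma^2}{(1-\varepsilon)K}.
\end{equation}
For comparison, the frame operator of any frame of $N$ unit vectors has trace $N$. By convexity, its least squares MSE is at least $\sigma^2/K$. Under (\ref{eq:N}), a single random window of unit norm therefore comes within a factor $1/(1-\varepsilon)$ of the best choice of $N$ unrelated unit vectors, whatever the shape of $\Lambda$.

Erasures that are independent of the window require no further analysis, since Theorem~\ref{th:main} applies to the set of surviving coefficients. A family of $L$ possible sets is handled at once by replacing $\delta$ with $\delta/L$. For example, $\ZZ_M\times\ZZ_M$ contains at most $M^4$ rectangles. Hence, with high probability, the same window satisfies (\ref{eq:frame}) on all rectangles with at least $C'\varepsilon^{-2}M\log M$ points, for an absolute constant $C'$. We make no claim about an adversary who sees the window and then erases a constant fraction of the coefficients, as in \cite{FM}.

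\section{Conclusions}

We considered finite Gabor systems with a random window and a prescribed set of time-frequency shifts. By bounding the moments of the frame operator, we showed that on $\ZZ_M$ every set of at least $CM\log M$ shifts gives a nearly tight frame with high probability. We also showed that this fails at every smaller order. The worst-case number of shifts needed for stable reconstruction is thus determined up to a constant factor.

The moment bounds apply without change to any trace orthogonal family of unitary matrices, with $\rho=\max\{\sqrt K,\|R\|\}$. For groups with many elements of order two, we have not determined whether the product $t\log M$ in (\ref{eq:N}) can be replaced by $t+\log M$.

\appendices

\section{Proof of Lemma~\ref{lem:R}}\label{app:R}

For $k,s\in G$, define
\[
u(k,s)=\frac1M\sum_{\ell:\,(k,\ell)\in\Lambda}\chi(\ell,s).
\]
By Parseval's identity, $\sum_{k,s}|u(k,s)|^2=N/M=K$.

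Since $B_{ij}=M^{-1}\sum_{\lambda\in\Lambda}\Pi_\lambda e_ie_j^\dagger\Pi_\lambda^\dagger$, the entry of $R$ in row $(j,x)$ and column $(i,y)$ is
\[
(B_{ij})_{x,y}=\begin{cases}u(x-i,\,x-y),& x+j=y+i,\\ 0,&\text{otherwise.}\end{cases}
\]
Thus $R$ is a direct sum of $M\times M$ matrices $R_c$, indexed by the common value $c=x+j=y+i$. Their entries are
\[
(R_c)_{x,y}=u(x+y-c,\,x-y).
\]
The homomorphism $(x,y)\mapsto(x+y,x-y)$ of $G\times G$ has kernel $\{(x,x):2x=0\}$, which has $t$ elements. Each pair $(k,s)$ therefore occurs at most $t$ times as the argument of an entry of $R_c$. It follows that $\|R_c\|^2\le\|R_c\|_F^2\le tK$.

\section{Proof of Lemma~\ref{lem:step}}\label{app:step}

Let $\varphi,\varphi'\in\Pc_{m,n}$ have unit norm. By (\ref{eq:A}), the block row matrix with blocks $A_j^\dagger$ has norm one. Hence (\ref{eq:number}) and (\ref{eq:H}) give
\[
\|X_+^*\varphi\|_2^2\le\sum_j\|a_j\varphi\|_2^2\le m,\qquad \|X_-^*\varphi\|_2^2\le K+\gamma_n,
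\]
and the same bounds hold for $\varphi'$. Expanding $\ip{X^\dagger\varphi'}{X^\dagger\varphi}$, we obtain
\[
\ip{\varphi'}{Y\varphi}=\ip{\varphi'}{H\varphi}+\ip{X_+^*\varphi'}{X_+^*\varphi}
+\ip{X_+^*\varphi'}{X_-^*\varphi}+\ip{X_-^*\varphi'}{X_+^*\varphi}.
\]
The modulus of this expression is at most
\[
\gamma_n+m+2\sqrt{m(K+\gamma_n)}\le2\big(\gamma_n+m+\sqrt{mK}\big).
\]
If $\varphi\in\Pc_{m-1,n-1}$, then $Y\varphi\in\Pc_{m,n}$, and taking the supremum over $\varphi'$ proves the lemma.

\section{Proof of Lemma~\ref{lem:H}}\label{app:H}

Let $\psi\in\Pc_{0,p}$ satisfy $\|\psi\|_2=1$ and $H\psi=\omega\psi$, with $\omega$ real and $|\omega|=\gamma_p$. Suppose that
\begin{equation}\label{eq:contra}
|\omega|>100D .
\end{equation}
We will bound a single quantity $Q$ from below and from above, and reach a contradiction. We repeatedly use $D\ge1$, $\rho\le D$ and $Kp\le\rho^2p\le D^2$.

Define the antiholomorphic polynomials
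\[
\varphi_j=\sum_iB_{ij}\,b_i\psi,
\]
and write $|\varphi|^2=\sum_j|\varphi_j|^2$. Lemma~\ref{lem:R} and (\ref{eq:number}) give
\begin{equation}\label{eq:phi}
\EE|\varphi|^2\le\rho^2p\le D^2 .
\end{equation}
Since $a_j\varphi_j=0$, the eigenvalue equation reads
\begin{equation}\label{eq:eig}
\sum_jb_j^*\varphi_j=\sum_j\bar h_j\varphi_j=\omega\psi .
\end{equation}

\subsection{A spectral cutoff}

Let $\Theta$ be the fourfold convolution of the indicator of $[-1/2,1/2]$. This function is nonnegative, of class $C^2$, and supported on $[-2,2]$. Its Fourier transform is $(\sin\pi s/\pi s)^4$, and $\Theta(0)=2/3$, $\Theta''(0)=-2$. Set
\[
f(y)=\tfrac32\,\Theta\big(4(y-\omega)/|\omega|\big).
\]
Then $f(y)=\int e^{\iota\theta(y-\omega)}\mu(d\theta)$ for a symmetric probability measure $\mu$, whose second moment is
\[
\tau^2=-f''(\omega)=48/\omega^2 .
\]
We have $0\le f\le1$, and $f(y)=0$ for $|y|\le|\omega|/2$. Using also $\cos s\ge1-s^2/2$, we get, for all real $y$,
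\begin{equation}\label{eq:f}
1-24(y-\omega)^2/\omega^2\le f(y)\le(2y/\omega)^{2q}.
\end{equation}
Let $F=f(Y)$. This is a matrix valued function of $h$ with $0\preceq F\preceq I$. The quantity to be estimated is
\[
Q=\sum_{j,l}\ip{b_l\varphi_j}{F\,b_j\varphi_l}.
\]
Exchanging $j$ and $l$ shows that $Q$ is real.

We first check that $F$ retains most of $\psi$. Since $\psi$ is antiholomorphic, $X_+^*\psi=0$, and $\zeta=X^\dagger\psi=X_-^*\psi$ is antiholomorphic too. By (\ref{eq:H}),
\[
\|\zeta\|_2^2=K+\omega,\qquad (Y-\omega I)\psi=X_+\zeta .
\]
As $a_i\zeta=0$ for all $i$, the commutation relations and (\ref{eq:A}) give
\[
\|X_+\zeta\|_2^2=\sum_j\|A_j\zeta\|_2^2=K+\omega .
\]
By (\ref{eq:contra}), $(K+\omega)/\omega^2\le10^{-4}+10^{-2}$. The first inequality in (\ref{eq:f}) now yields
\begin{equation}\label{eq:mass}
\ip{\psi}{F\psi}\ge3/4 .
\end{equation}

\subsection{A weighted estimate for the derivatives of $Y$}

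Let $C_l=a_lY=\sum_j\bar h_jB_{lj}$. Then $b_jY=C_j^\dagger$ and $b_ja_lY=B_{lj}$. Put
\[
V=\sum_lC_lC_l^\dagger,\qquad w=\|V\| .
\]
We claim that
\begin{equation}\label{eq:w}
\EE\big[w|\varphi|^2\big]\le33D^4 .
\end{equation}

Write $V=ZZ^\dagger$, where $Z$ is the block row matrix with blocks $C_l$. Then $Z=\sum_j\bar h_jZ_j$, where $Z_j$ is the $j$-th block row of $R$. Therefore
\[
\sum_jZ_j^\dagger Z_j=R^2\preceq\rho^2I,\qquad
\sum_jZ_jZ_j^\dagger=\sum_{l,j}A_lA_j^\dagger A_jA_l^\dagger=KI\preceq\rho^2I .
\]
Let $(W_j)$ be either family $(Z_j)$ or $(Z_j^\dagger)$, and let $(c_j)$ be either family $(a_j)$ or $(b_j)$. By (\ref{eq:number}), the operator $\sum_jW_jc_j$ has norm at most $\rho\sqrt m$ on $\Pc_{m,m}$. By duality, $\sum_jW_jc_j^*$ has norm at most $\rho\sqrt m$ on $\Pc_{m-1,m-1}$. In view of (\ref{eq:adj}), multiplication by $Z$ or by $Z^\dagger$ maps $\Pc_{m-1,m-1}$ to $\Pc_{m,m}$ with norm at most $2\rho\sqrt m$.

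Let $u\in\Pc_{0,p}$ be a scalar polynomial with $\|u\|_2=1$. Applying the last bound $2p$ times, always with $m\le3p$, gives $\|V^pue_c\|_2\le(12\rho^2p)^p$ for each $c\in G$. Jensen's inequality for the probability density $|u|^2$ then shows that
\[
\big(\EE[w|u|^2]\big)^p\le\EE\big[|u|^2\Tr V^p\big]=\sum_c\ip{ue_c}{V^pue_c}\le M(12\rho^2p)^p .
\]
Since $p\ge\log M$, we obtain $\EE[w|u|^2]\le12e\rho^2p\le33D^2$. Apply this, after normalization, to each nonzero scalar component of each $\varphi_j$. Summing and using (\ref{eq:phi}) proves (\ref{eq:w}).

\subsection{Lower bound on $Q$}

Let $U(s)=e^{\iota s(Y-\omega I)}$, so that $F=\int U(\theta)\mu(d\theta)$. Duhamel's formula gives
\begin{align*}
a_lU(\theta)&=\iota\theta\int_0^1U(s\theta)\,C_l\,U((1-s)\theta)\,ds,\\
b_ja_lU(\theta)&=\iota\theta\int_0^1U(s\theta)\,B_{lj}\,U((1-s)\theta)\,ds\\
&\quad-\theta^2\iint U(s_1\theta)\big[C_j^\dagger U(s_2\theta)C_l+C_lU(s_2\theta)C_j^\dagger\big]U(s_3\theta)\,ds_1ds_2 .
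\end{align*}
The double integral is over $s_1,s_2\ge0$ with $s_3=1-s_1-s_2\ge0$, a triangle of area $1/2$. The other derivatives of order at most two have analogous expressions. Since $\mu$ has a finite second moment, $F$ is of class $C^2$ and its derivatives have polynomial growth. Write $F_l=a_lF$ and $F_{lj}=b_ja_lF$, and note that $b_jF=F_j^\dagger$.

Let $U_1,U_2,U_3$ be unitary matrices. At each point $h$, we have
\begin{align*}
\Big|\sum_l\psi^\dagger U_1C_lU_2\varphi_l\Big|&\le\sqrt w\,|\psi||\varphi|,&
\Big|\sum_{j,l}\varphi_j^\dagger U_1B_{lj}U_2\varphi_l\Big|&\le\rho|\varphi|^2,\\
\Big|\sum_{j,l}\varphi_j^\dagger U_1C_j^\dagger U_2C_lU_3\varphi_l\Big|&\le w|\varphi|^2,&
\Big|\sum_{j,l}\varphi_j^\dagger U_1C_lU_2C_j^\dagger U_3\varphi_l\Big|&\le w|\varphi|^2 .
\end{align*}
The two bounds on the left follow from $\|Z\|=\sqrt w$, and the upper right one from $\|R\|\le\rho$. For the last one, apply the Cauchy--Schwarz inequality to the sum over $(j,l)$. Each of the resulting sums
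\[
\sum_{j,l}|C_l^\dagger U_1^\dagger\varphi_j|^2,\qquad \sum_{j,l}|C_j^\dagger U_3\varphi_l|^2
\]
is at most $w|\varphi|^2$, because $\sum_l|C_l^\dagger v|^2=v^\dagger Vv$ for every vector $v$.

Integrating over $\theta$ and $h$, and using (\ref{eq:phi}) and (\ref{eq:w}), we find
\begin{equation}\label{eq:err}
\Big|\sum_l\ip{\psi}{F_l\varphi_l}\Big|\le\sqrt{33}\,\tau D^2,\qquad
\Big|\sum_{j,l}\ip{\varphi_j}{F_{lj}\varphi_l}\Big|\le\tau D^3+33\tau^2D^4 .
\end{equation}

We now integrate by parts in $Q$. The product rule gives $F\,b_j\varphi_l=b_j(F\varphi_l)-F_j^\dagger\varphi_l$, so that
\begin{equation}\label{eq:Q1}
Q=\sum_{j,l}\ip{b_j^*b_l\varphi_j}{F\varphi_l}-\sum_{j,l}\ip{\varphi_j}{b_l^*(F_j^\dagger\varphi_l)} .
\end{equation}
From (\ref{eq:eig}), the commutation relations, and $a_l\varphi_l=0$, we have
\begin{align*}
\sum_jb_j^*b_l\varphi_j&=\omega\,b_l\psi-\varphi_l,\\
\sum_lb_l^*(F\varphi_l)&=\omega F\psi-\sum_lF_l\varphi_l,\\
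\sum_lb_l^*(F_j^\dagger\varphi_l)&=\omega F_j^\dagger\psi-\sum_lF_{lj}\varphi_l .
\end{align*}
Insert the first and third identities in (\ref{eq:Q1}), and use the second to evaluate $\sum_l\ip{b_l\psi}{F\varphi_l}$. The result is
\[
Q=\omega^2\ip{\psi}{F\psi}-\sum_l\ip{\varphi_l}{F\varphi_l}
-2\omega\,\mathrm{Re}\sum_l\ip{\psi}{F_l\varphi_l}+\sum_{j,l}\ip{\varphi_j}{F_{lj}\varphi_l}.
\]
We have $\tau|\omega|<7$, and $\tau D<0.07$ by (\ref{eq:contra}). By (\ref{eq:phi}) and (\ref{eq:err}), the moduli of the last three terms add up to at most
\[
\big(1+14\sqrt{33}+0.07+33\cdot0.07^2\big)D^2\le82D^2 .
\]
Together with (\ref{eq:mass}) and (\ref{eq:contra}), this gives
\begin{equation}\label{eq:Qlow}
Q\ge\tfrac34\omega^2-82D^2\ge\tfrac12\omega^2 .
\end{equation}

\subsection{Upper bound on $Q$}

Let $\psi_{il}^r$ be the $r$-th coordinate of $b_lb_i\psi$. Then $b_l\varphi_j=\sum_{i,r}\psi_{il}^rB_{ij}e_r$, and hence
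\[
Q=\EE\sum_{i,j,k,l,r,s}\overline{\psi_{il}^r}\;\psi_{kj}^s\;(B_{ij}e_r)^\dagger F\,(B_{kl}e_s).
\]
The two factors that come from $\psi$ are scalars, so each of them can be moved to the opposite side of $F$. To this end, define
\[
\xi_{ks,ir}=\sum_l\overline{\psi_{il}^r}\;B_{kl}e_s .
\]
Since $\psi$ is antiholomorphic, each $\xi_{ks,ir}$ is {\em holomorphic} and belongs to $\Pc_{p,0}$. Performing the sums over $j$ and $l$, and then using the Cauchy--Schwarz inequality for the nonnegative form $\ip{\cdot}{F\,\cdot}$, we obtain
\begin{equation}\label{eq:swap}
Q=\sum_{i,r,k,s}\ip{\xi_{ir,ks}}{F\,\xi_{ks,ir}}\le\sum_{i,r,k,s}\ip{\xi_{ks,ir}}{F\,\xi_{ks,ir}} .
\end{equation}

Next we compute the total norm of these polynomials. Fix $i$ and $r$, and let $A=\sum_l\psi_{il}^rA_l$. Then $\xi_{ks,ir}=A_kA^\dagger e_s$, and (\ref{eq:A}) gives, at each point $h$,
\[
\sum_{k,s}|\xi_{ks,ir}|^2=\sum_k\|A_kA^\dagger\|_F^2=\|A\|_F^2=K\sum_l|\psi_{il}^r|^2 .
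\]
Summing over $i$ and $r$, and applying (\ref{eq:number}) twice, yields
\begin{equation}\label{eq:total}
\sum_{i,r,k,s}\|\xi_{ks,ir}\|_2^2=K\sum_{i,l}\|b_lb_i\psi\|_2^2\le Kp^2 .
\end{equation}

For any $\xi\in\Pc_{p,0}$, the second inequality in (\ref{eq:f}), together with (\ref{eq:hol}) and (\ref{eq:contra}), gives
\[
\ip{\xi}{F\xi}\le\Big(\frac{14D}{|\omega|}\Big)^{2q}\|\xi\|_2^2\le4^{-q}\|\xi\|_2^2\le\frac{\|\xi\|_2^2}{p},
\]
where we used $2^q\ge q\ge\sqrt p$. By (\ref{eq:swap}) and (\ref{eq:total}), we conclude that
\[
Q\le Kp\le D^2 .
\]
This contradicts (\ref{eq:Qlow}) and (\ref{eq:contra}). Hence $\gamma_p\le100D$.

\section{Proof of Theorem~\ref{th:lower}}\label{app:lower}

Let $r=\lceil N/\lfloor M/2\rfloor\rceil$. Since $K\ge1$, we have $r\le4K=o(\log M)$. For large $M$, take as $\Lambda$ any $N$ elements of
\[
\{0,\dots,r-1\}\times E,\qquad E=\{0,\dots,\lfloor M/2\rfloor-1\}.
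\]
Rescaling the window does not change the ratio of the eigenvalues, so the spherical case follows from the complex Gaussian one. We may thus assume that the entries of $h$ are independent.

Fix an integer $L\ge1$. In each model, $\kappa=\PP\{|h_0-1|\le L^{-1/2}\}$ is positive and does not depend on $M$. The set $\{0,\dots,M-1\}$ contains $\lfloor M/(r+L)\rfloor=M^{1-o(1)}$ disjoint intervals of $r+L$ points. Call an interval flat if $|h_a-1|\le L^{-1/2}$ at all its points. These events are independent, and each has probability $\kappa^{r+L}=M^{-o(1)}$. With probability tending to one, some interval is therefore flat.

Let $J$ consist of the last $L$ points of a flat interval. Define the unit vector $v$ by $v_a=L^{-1/2}e^{3\pi\iota a/2}$ for $a\in J$, and $v_a=0$ otherwise. Let $\mathcal F$ be the unitary discrete Fourier transform. For $\ell\in E$, summing a geometric series gives
\[
|(\mathcal Fv)_\ell|^2\le\frac{1}{ML\sin^2\big(\pi(3/4-\ell/M)\big)}\le\frac2{ML}.
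\]
Hence the restriction of $\mathcal Fv$ to $E$ has norm at most $L^{-1/2}$.

For $0\le k<r$, let $v^{(k)}$ have entries $v_a\bar h_{a-k}$. Then $(\Pi_{(k,\ell)}g)^\dagger v=(\mathcal Fv^{(k)})_\ell$, and flatness gives $|v^{(k)}-v|\le L^{-1/2}$. Consequently,
\[
v^\dagger Sv\le\sum_{k=0}^{r-1}\sum_{\ell\in E}|(\mathcal Fv^{(k)})_\ell|^2\le\frac{4r}{L}\le\frac{16K}{L}.
\]
On the other hand, $\|S\|\ge\Tr S/M=K|h|^2/M$, which exceeds $K/2$ with probability tending to one. The ratio of the extreme eigenvalues is thus at most $32/L$ with probability tending to one. Since $L$ is arbitrary, the theorem follows.

\end{document}
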